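\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title{Smooth Quot Schemes of Arbitrary Vector Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be any vector bundle on $\PP^n$, where $n\geq 2$, in any characteristic. We show that the Hilbert polynomials of the quotients of $E$ whose kernel has rank at least two fall into finitely many families indexed by integer partitions. In each family, two Quot schemes and one rectangular partition determine exactly which members are smooth. The classification was previously known for split bundles. We make the criterion explicit in large degree, and we list all smooth Quot schemes of the tangent bundle.
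\end{abstract}

\maketitle

\section{Overview}

Smooth Quot schemes on projective space have been classified when the ambient bundle is a sum of line bundles. Skjelnes and Smith \cite[Theorem~A]{SS23} settled Hilbert schemes, Skjelnes, Smith, and Stillman \cite[Theorem~1.1]{SSS26} treated trivial bundles, and Ramkumar \cite[Theorem~E]{Ram26} extended their list to all split bundles. These arguments degenerate to Borel-fixed points, and \cite[\S1]{SSS26} identifies the loss of this symmetry as the obstacle for other bundles. This article removes the hypothesis on the bundle.

We work over an algebraically closed field $\kk$ of any characteristic. An integer partition $\lambda=(\lambda_1\geq\dots\geq\lambda_e\geq1)$, possibly empty, has the associated polynomial
\[
 p_\lambda(t)=\sum_{i=1}^e\binom{t+\lambda_i-i}{\lambda_i-1}.
\]
Partitions are ordered lexicographically, exponents denote repeated parts, and a nonempty partition of the form $(i^e)$ is \emph{rectangular}. For $1\leq j\leq n$, a \emph{sector of level $j$} is a set of polynomials
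\[
 \{\,q_0(t)+p_\lambda(t-m) : \text{all parts of $\lambda$ are at most $j$}\,\},
\]
where $q_0\in\mathbb{Q}[t]$ and $m\in\mathbb{Z}$ are fixed. We write such a partition as $\lambda=(j^a,\mu,1^d)$, where the parts of $\mu$ lie strictly between $1$ and $j$, and where $a=0$ if $j=1$. The \emph{kernel rank} of $\Quot^q(E)$ is the rank of the kernels that it parametrizes.

\begin{theorem}\label{t:main}
Let $E$ be a vector bundle on $\PP^n$, where $n\geq2$. The polynomials $q$ for which $\Quot^q(E)$ is nonempty of kernel rank at least $2$ form a finite disjoint union of sectors, each carrying a rectangular partition $\beta$ with the following property. For $q(t)=q_0(t)+p_\lambda(t-m)$ and $\lambda=(j^a,\mu,1^d)$, the scheme $\Quot^q(E)$ is smooth if and only if either
\begin{enumerate}
\item $d=0$, $\mu<\beta$, and $\Quot^{q_0}(E)$ is smooth; or
\item $d=1$, $\mu=()$, and $\Quot^{q_0+1}(E)$ is smooth.
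\end{enumerate}
In both cases, $\Quot^q(E)$ has as many irreducible components as $\Quot^{q_0+d}(E)$.
\end{theorem}

Thus finitely many \emph{test schemes} $\Quot^{q_0}(E)$ and $\Quot^{q_0+1}(E)$ govern both ``smooth'' and ``smooth and irreducible''. The omitted cases are known. In kernel rank $0$, the Quot scheme is a point. In kernel rank $1$, it is the product of a projective space and a Hilbert scheme, so \cite{SS23} applies. On $\PP^1$, every bundle splits, so \cite{Ram26} applies.

\subsection*{Explicit classifications}
For each kernel rank, one sector contains all quotients of large degree. Its data can be read from the maximal subsheaves of $E$. Write $P_F$ for the Hilbert polynomial of $F$, and order polynomials by their values at large integers.

\begin{theorem}\label{t:large}
Let $n\geq2$ and $2\leq k\leq\operatorname{rank}E$. Let $P$ be the largest Hilbert polynomial of a subsheaf of $E$ of rank $k-1$, and let $M_0$ and $M_1$ be the Quot schemes whose kernels have Hilbert polynomials $P$ and $P-1$. For kernel rank $k$ and quotients of sufficiently large first Chern class, $\Quot^q(E)$ is nonempty if and only if $q=P_E-P-\binom{t+n}{n}+p_\lambda$ for some $\lambda=(n^a,\mu,1^d)$. It is smooth if and only if either
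\begin{enumerate}
\item $d=0$, $M_0$ is smooth, and no subscheme of $\PP^n$ with Hilbert polynomial $p_\mu$ contains an associated point of $G^{\vee\vee}/G$ for a quotient $G$ in $M_0$; or
\item $\lambda=(n^a,1)$, both $M_0$ and $M_1$ are smooth, every kernel in $M_0$ is locally free, and, when $n=2$, so is every quotient in $M_0$.
\end{enumerate}
\end{theorem}

For the tangent bundle, we obtain a numerical list in every degree.

\begin{theorem}\label{t:tan}
Let $E=\mathcal{T}_{\PP^n}(-1)$, where $n\geq2$. The nonempty schemes $\Quot^q(E)$ of kernel rank $k\geq2$ are the following.
\begin{enumerate}
\item[(a)] $q=p_\lambda$, with all parts at most $n-1$. This scheme is smooth if and only if $\lambda=(1)$ or $\lambda$ has no part $1$.
\item[(b)] $q=P_E-k\binom{t+n}{n}+p_\lambda$, with $2\leq k\leq n$ and all parts at most $n$. This scheme is smooth if and only if either $\lambda$ has no part $1$ and, when $k=n$, no part $n-1$; or $n\geq3$ and $\lambda=(n^a,1)$ with $a\geq0$.
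\end{enumerate}
All of the smooth ones are irreducible.
\end{theorem}

\subsection*{Methods and earlier work}
The substitute for Borel-fixed points is Theorem~\ref{t:str}, a Macaulay theorem for subsheaves of $E$. It also shows that every nearly extremal subsheaf surjects onto a twisted ideal sheaf on a linear space, with kernel in a bounded family. This resembles Hartshorne's reduction along an unstable plane \cite{Har80}. The proof uses gaps in generic initial modules, as in \cite{Gre98}, and the differentiation argument behind the Grauert--M\"ulich theorem \cite[\S3.1]{HL10}. Exact descent can fail in positive characteristic, so we use an approximate version. We also rely on the residual flags of \cite{SS23}. The closed immersion in Lemma~\ref{l:Y} appears for split bundles in \cite[Theorem~D]{Ram26}.

\subsection*{Scope and limitations}
The test schemes cannot be controlled uniformly: by Proposition~\ref{p:univ}, every projective scheme occurs as a union of connected components of some $M_0$. For split bundles, the earlier lists also evaluate all of the test schemes, and we do not reprove those lists. Our argument uses compactness and gives no effective bound on $m$ or on the number of sectors.

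\section{Nonempty Quot Schemes}\label{s:non}

This section describes the Hilbert polynomials of subsheaves of $E$ and the structure of the extremal subsheaves. We identify a point of a Quot scheme with its kernel. Set $S=\kk[x_0,\dots,x_n]$ and $\Delta f(t)=f(t)-f(t-1)$. A \emph{$j$-plane} is a linear subspace of dimension $j$. If $Z$ is a proper subscheme of a $j$-plane $\Lambda$ with Hilbert polynomial $p_\kappa$, then for $a\geq0$ the twisted ideal sheaf $I_{Z/\Lambda}(-a)$ has Hilbert polynomial
\begin{equation}\label{e:shift}
 \binom{t-a+j}{j}-p_\kappa(t-a)=\binom{t+j}{j}-p_{(j^a,\kappa)}(t).
\end{equation}
Theorems~\ref{t:main} and~\ref{t:large} are therefore unaffected by twisting $E$. Until Section~\ref{s:exa}, we assume that $E\subseteq\OO^r$.

\subsection*{Arithmetic of partitions}
Let $\HH$ be the set of polynomials $p_\lambda$ of degree at most $n$. By Macaulay's theorem \cite{Mac27}, these are the Hilbert polynomials of projective schemes of dimension at most $n$. Disjoint unions show that $\HH$ is closed under addition. Initial modules then show that it contains the Hilbert polynomial of every quotient of $\OO^r$.

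We have $p_\lambda<p_\kappa$ exactly when $\lambda<\kappa$, so $\HH$ is well ordered. Hence \emph{every nonempty set of subsheaves of $\OO^r$ has a member with largest Hilbert polynomial}. Since $p_{(\lambda,1)}=p_\lambda+1$, the partition $\lambda$ has at least two parts $1$ exactly when $p_\lambda-2\in\HH$.

\begin{lemma}\label{l:arith}
Let $f\in\HH$.
\begin{enumerate}
\item[(a)] We have $f(t+1)\in\HH$. If $f\notin\{0,1\}$, then $f(t+2)-2\in\HH$.
\item[(b)] There is an integer $c$ such that $(g-f)(t+c)\in\HH$ for all $g\in\HH$ with $g\geq f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda^-$ be obtained by subtracting $1$ from each part and discarding zeros. Pascal's identity gives $p_\lambda(t+1)=p_\lambda(t)+p_{\lambda^-}(t+1)$. Iterating expresses $p_\lambda(t+1)$ as a sum of elements of $\HH$, and the last nonzero summand is a positive constant. Thus $f(t+1)-1\in\HH$ whenever $f\neq0$, which proves (a).

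Next, every positive integer-valued polynomial $h$ of degree $e\leq n$ satisfies $h(t+c)\in\HH$ for large $c$. Indeed, if $e>0$ and the leading term is $ut^e/e!$, then $h(t+c)-u\binom{t+e}{e}$ is positive of degree $e-1$ for large $c$. Induction and (a) apply.

For (b), let $g=p_\kappa>f=p_\lambda$, and let $l$ be the first position at which $\kappa$ and $\lambda$ differ. Then $l$ exceeds the length of $\lambda$ by at most one, and
\[
 g-f=\bigl(p_{(\kappa_1,\dots,\kappa_l)}-p_\lambda\bigr)+p_{(\kappa_{l+1},\kappa_{l+2},\dots)}(t-l).
\]
The first summand ranges over finitely many positive polynomials, so a single shift puts both summands in $\HH$.
\end{proof}

A \emph{class of level $j$} consists of all Hilbert polynomials of subsheaves of $E$ that agree with a given one modulo polynomials of degree less than $j$. Fix a class of level $j\geq2$ whose subsheaves have rank $k\geq2$. Let $P$ be the largest Hilbert polynomial of a subsheaf $K'\subseteq E$ such that
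\begin{itemize}
\item $P_{K'}+\binom{t+j}{j}$ agrees with the class modulo degree less than $j$, and
\item the generic point of some $j$-plane is associated to $E/K'$.
\end{itemize}
Such subsheaves exist: take $K$ in the class, any $j$-plane $\Lambda$, and the kernel of a surjection from $K$ onto a torsion-free sheaf of rank one on $\Lambda$. Every $K$ in the class has
\[
 P_K=P+\binom{t+j}{j}-p,\qquad \deg p<j.
\]
We call the integer $\Delta^{j-1}p$ the \emph{height} of $K$, or of $p$.

\subsection*{Gaps in initial modules}
Order the monomials of $S^r$ by the graded reverse lexicographic order, breaking ties by position.

\begin{lemma}\label{l:gap}
\begin{enumerate}
\item[(a)] Let $A\subseteq S^r$ be graded. If a monomial submodule $W\subseteq\ini(A)$ is generated in degrees at most $m$ and agrees with $\ini(A)$ in degrees at most $2m$, then the submodule generated by $A_{\leq m}$ has initial module $W$.
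\item[(b)] Every sequence of graded submodules $A_\nu\subseteq S^r$ has a subsequence admitting submodules $A_\nu^\flat\subseteq A_\nu$ such that $\ini(A_\nu^\flat)$ is constant and $A_\nu^\flat$ agrees with $A_\nu$ in any given degree for large $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), lift the generators of $W$ to $A$. Their S-pairs have degree at most $2m$, so they reduce to zero, and Buchberger's criterion applies. For (b), pass to a diagonal subsequence along which $\ini(A_\nu)$ stabilizes in each degree. The limit $W$ is a submodule, hence finitely generated, and (a) applies for large $\nu$.
\end{proof}

Let $K$ be in the fixed class, and let $U$ be the generic initial module of $H^0_*(K)\subseteq S^r$. It is saturated and Borel-fixed; see \cite[\S\S15.7, 15.9]{Eis95} and \cite[Propositions~4 and~6]{Par96}. In every characteristic, this implies:
\begin{equation}\label{e:borel}
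 \text{if a monomial $x_l^e w$ lies in $U$, where $x_l\nmid w$, then $x_{l'}^e w\in U$ for all $l'<l$.}
\end{equation}
Consequently $U:x_l^\infty=U:\langle x_0,\dots,x_l\rangle^\infty$, and setting the last $i$ variables to zero applies $\Delta^i$ to the Hilbert polynomial. We also use that only finitely many saturated monomial submodules have a given Hilbert polynomial, since their regularity is bounded.

Put $c=n-j$ and $R=\kk[x_c,\dots,x_n]$. Write $U=\bigoplus_w U_w\,w$, where $w$ runs over the monomials of $S^r$ in $x_0,\dots,x_{c-1}$ and each $U_w$ is an ideal of $R$ satisfying \eqref{e:borel}. Then
\[
 \overline U:=U:x_c^\infty=\bigoplus_{U_w\neq0}R\,w
 \qquad\text{and}\qquad
 U:x_{c+1}^\infty=\bigoplus_{U_w\neq0}x_c^{\alpha(w)}R\,w,
\]
where $x_c^{\alpha(w)}$ is the greatest common divisor of $U_w$. Choose a minimal monomial generator $u$ of $\overline U$ that maximizes $\alpha(u)$, and set
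\[
 b=\deg u+\alpha(u),\qquad U'=\bigoplus_{w\neq u}U_w\,w .
\]
Since $u$ is a minimal generator, $U'$ is a submodule and $U/U'\cong U_u(-\deg u)$. By \eqref{e:shift}, there is a partition $\kappa$ with parts less than $j$ such that
\begin{equation}\label{e:dec}
 P_K=P_{U'}+\binom{t+j}{j}-p_{(j^b,\kappa)}.
\end{equation}

\begin{lemma}\label{l:b}
The integer $b$ tends to infinity with the height of $K$.
\end{lemma}

\begin{proof}
The module $\overline U$ is extended from a saturated monomial submodule of $\kk[x_0,\dots,x_c]^r$ with the fixed Hilbert polynomial $\Delta^jP_K$. So there are finitely many possibilities for it. The submodule $U:x_{c+1}^\infty$ of $\overline U$ is generated by monomials in $x_0,\dots,x_c$, and by \eqref{e:borel} it contains $x_l^b\,\overline U$ for all $l\leq c$. For bounded $b$, there are thus finitely many possibilities for it as well. Its Hilbert polynomial differs from $P_K$ by a polynomial of degree at most $j-2$, so the height is bounded.
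\end{proof}

\begin{lemma}\label{l:slice}
Given $0\leq i<j$ and a polynomial $P'$, there is an integer $m\geq0$ with the following property. Suppose that $\Delta^iP_{U'}=P'$ and $b>2m$, and let $L$ be a general plane of codimension $i$. Then the subsheaf $K'_L\subseteq K|_L$ generated by $H^0(K|_L(m))$ has Hilbert polynomial $P'$, and
\[
 K|_L/K'_L\cong I_{Z/\Lambda}(-b)
\]
for some $(j-i)$-plane $\Lambda$ and some $Z\subset\Lambda$ of codimension at least $2$.
\end{lemma}

\begin{proof}
Obtain $V_w$ from $U_w$ by setting the last $i$ variables to zero and saturating with respect to $x_{n-i}$. By \cite[Proposition~15.12]{Eis95}, the module $V=\bigoplus_wV_w\,w$ is the initial module of $A=H^0_*(K|_L)$. Its submodule $V'=\bigoplus_{w\neq u}V_w\,w$ is saturated with Hilbert polynomial $\Delta^iP_{U'}=P'$. So $V'$ is generated in degrees at most some $m$ depending only on $P'$. As $V$ and $V'$ agree below degree $b$, Lemma~\ref{l:gap}(a) shows that $A_{\leq m}$ generates a submodule $A'$ with initial module $V'$.

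Every nonzero graded submodule of $A/A'$ has the Hilbert function of a nonzero submodule of $V/V'\cong V_u(-\deg u)$. Hence the sheaf of $A/A'$ is pure of dimension $j-i$ and multiplicity one. Such a sheaf is torsion-free of rank one on a $(j-i)$-plane, and its Hilbert polynomial forces the twist to be $-b$.
\end{proof}

\subsection*{Approximate descent}
The module $U'$ need not come from a subsheaf of $E$, so comparing $P_{U'}$ with $P$ requires an argument. Let $1\leq i<n$, and let $\Omega$ be a nonempty open set of planes of codimension $i$. Let $\mathcal L\subseteq\Omega\times\PP^n$ be the universal plane, with its smooth projection $\pi\colon\mathcal L\to\PP^n$. The sheaf $\mathcal D_N$ of differential operators of order at most $N$ relative to $\pi$ acts on every sheaf pulled back along $\pi$.

Near a plane $L=\{y=0\}$, write the planes as graphs $y=\tau x$. On the chart $x_0=1$, the scheme $\mathcal L$ has coordinates $(x,y,\tau')$, where $\tau'$ omits the column of $\tau$ that multiplies $x_0$. The map $\pi$ forgets $\tau'$, and the fibre $L\subset\mathcal L$ has ideal $\nn=\langle y,\tau'\rangle$. The sheaf $\mathcal D_N$ is free on the Hasse derivatives $D_\gamma$ in the variables $\tau'$ with $|\gamma|\leq N$.

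\begin{lemma}\label{l:desc}
Let $F$ be a vector bundle on $\PP^n$, and let $\mathcal A\subseteq\pi^*F$ be a $\mathcal D_N$-stable subsheaf whose quotient $\mathcal G$ is flat over $\Omega$. Fix $L\in\Omega$, and set
\[
 G=\mathcal G|_L,\qquad A=\{s\in H^0_*(F):\pi^*s\in\mathcal A+\nn^N\pi^*F\}.
\]
If $\rho(t)$ is the rank of $H^0(F(t))\to H^0(G(t))$, then
\[
 \sum_{e=0}^{N-1}\binom{e+i-1}{e}\rho(t-e)\leq\dim\bigl(H^0_*(F)/A\bigr)_t\leq\sum_{e=0}^{N-1}\binom{e+i-1}{e}h^0(G(t-e)).
\]
\end{lemma}

\begin{proof}
Filter $H^0(F(t))$ by the $\nn$-adic order of the image of $\pi^*s$ in $\mathcal G(t)$. By flatness, the $e$th graded piece embeds in the sections of $G(t)\otimes\Sym^e(\nn/\nn^2)$. For $e<N$, write the leading form of $s$ locally as $\sum g_{\delta\gamma}\,y^\delta\tau'^\gamma$.

For $0<|\gamma|\leq e$, the operator $D_\gamma$ acts on $\mathcal G(t)$ and kills $\pi^*s$. By the Leibniz rule, it acts on leading forms by formal differentiation. Hence $g_{\delta\gamma}=0$ for $\gamma\neq0$. The leading form therefore lies in
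\[
 H^0\bigl(G(t)\otimes\Sym^eN^\vee_{L/\PP^n}\bigr)=\bigoplus_{|\delta|=e}H^0(G(t-e))\,y^\delta.
\]
This gives the upper bound. The sections $y^\delta s'$ with $s'\in H^0(F(t-e))$ give the lower bound.
\end{proof}

\begin{proposition}\label{p:ineq}
If the height of $K$ is sufficiently large, then $P_{U'}\leq P$.
\end{proposition}

\begin{proof}
Suppose that there is a sequence of counterexamples with heights tending to infinity. Then $b\to\infty$ by Lemma~\ref{l:b}. We pass to subsequences freely. By \eqref{e:dec}, we may assume that $P_{U'}-P$ has a fixed degree $i<j$.

The polynomial $\Delta^iP_{U'}$ exceeds $\Delta^iP$ by a positive integer. It is the Hilbert polynomial of the module $V'$ in the proof of Lemma~\ref{l:slice}, so this integer is bounded by well-ordering. We may thus assume that $\Delta^iP_{U'}=P'$ is fixed. If $i=0$, then Lemma~\ref{l:slice} contradicts the maximality of $P$. Assume that $i\geq1$.

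\emph{Step 1: stability under differentiation.} For each $K$, choose $\Omega$ so small that the sheaves $K'_L$ of Lemma~\ref{l:slice} are the fibres of a subsheaf $\KK'\subseteq\pi^*K$ with flat quotient. We claim that $\KK'$ is $\mathcal D_N$-stable for $N=b-m-1$. If it is $\mathcal D_{e-1}$-stable, then differentiation induces an $\OO$-linear map
\[
 (\mathcal D_e/\mathcal D_{e-1})\otimes\KK'\longrightarrow\pi^*K/\KK'.
\]
The relative tangent bundle of $\pi$ restricts on $L$ to $\Omega^1_L(1)^{\oplus i}$, whose twist by $1$ is globally generated. Since $\mathcal D_e/\mathcal D_{e-1}$ is dual to $\Sym^e\Omega^1_\pi$, its restriction to $L$ becomes globally generated after twisting by $e$. On each fibre, the source is thus a quotient of a sum of copies of $\OO(-e-m)$, and the target is $I_{Z/\Lambda}(-b)$. For $e+m<b$, the map vanishes on every fibre, and hence vanishes by flatness. The claim follows by induction.

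\emph{Step 2: three stable subsheaves.} Let $\mathcal A/\KK'$ consist of the sections of $\pi^*E/\KK'$ whose support meets the generic fibre in a finite set. Define
\[
 \mathcal I=(\KK':\pi^*K)\subseteq\OO_{\mathcal L},\qquad \mathcal B=(\mathcal A:\mathcal I)\subseteq\pi^*E.
\]
The sheaf $\mathcal A$ is $\mathcal D_N$-stable because differential operators do not enlarge supports. The Leibniz rule and induction on the order show that $\mathcal I$ and $\mathcal B$ are stable too.

Shrink $\Omega$ so that the three quotients are flat and these constructions commute with restriction to fibres. Fix $L\in\Omega$. Then $\mathcal I|_L$ is the ideal of a $(j-i)$-plane. It kills $\mathcal B|_L/\mathcal A|_L$, which contains $K|_L/K'_L$ and so has dimension $j-i$. None of the sheaves
\[
 E|_L/\mathcal A|_L,\qquad E|_L/\mathcal B|_L,\qquad \OO_L/\mathcal I|_L
\]
has a nonzero subsheaf of finite length; note that the second embeds in a sum of twists of the first. As $P'$ is fixed, these sheaves stay in bounded families along the sequence.

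\emph{Step 3: passing to the limit.} Lemma~\ref{l:desc} yields modules $A\subseteq B\subseteq H^0_*(E)$ and $I\subseteq S$ with $IB\subseteq A$. For each of the three sheaves $G$ above, boundedness lets us assume that the functions $\rho(t)$ and $h^0(G(t))$ are the same along the sequence. Both vanish for $t\ll0$ and equal $P_G(t)$ for $t\gg0$.

Apply Lemma~\ref{l:gap}(b) to obtain $A^\flat$, $B^\flat$, and $I^\flat$. Since $N\to\infty$, their quotients satisfy the bounds of Lemma~\ref{l:desc} with the sums taken over all $e\geq0$. For large $t$, both bounds are polynomials with $i$th difference $P_G$, so they differ by a polynomial of degree less than $i$. Hence the Hilbert polynomial of each quotient has $i$th difference $P_G$.

These modules are generated in bounded degrees. Far along the sequence, we therefore have $A^\flat\subseteq B^\flat$ and $I^\flat B^\flat\subseteq A^\flat$. The ideal $I^\flat$ defines a scheme of dimension $j$ and degree one, and it kills the $j$-dimensional sheaf of $B^\flat/A^\flat$. So a $j$-plane is associated to the quotient of $E$ by the sheaf of $A^\flat$. Finally,
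\[
 \Delta^iP_{A^\flat}=P_{\mathcal A|_L}
\]
exceeds $\Delta^iP$ by a positive constant. This contradicts the maximality of $P$.
\end{proof}

We can now prove the structure theorem.

\begin{theorem}\label{t:str}
Let $p$ be a polynomial of degree less than $j$ with sufficiently large height $a$. There is a subsheaf $K\subseteq E$ with $P_K=P+\binom{t+j}{j}-p$ if and only if $p=p_\lambda$ for some $\lambda=(j^a,\mu,1^d)$. When $d\leq1$, every such $K$ fits into an exact sequence
\[
 0\longrightarrow K'\longrightarrow K\longrightarrow I_{Z/\Lambda}(-a)\longrightarrow0,
\]
where $\Lambda$ is a $j$-plane, $P_{K'}=P-\delta$ for an integer $0\leq\delta\leq d$, and $Z$ has Hilbert polynomial $p_{(\mu,1^{d-\delta})}$.
\end{theorem}

\begin{proof}
Choose $K'$ and $\Lambda$ realizing $P$. For large $a$, the sheaf $\OO_\Lambda(-a)$ embeds in $E/K'$. The preimages of its subsheaves $I_{Z/\Lambda}(-a)$ realize every $\lambda=(j^a,\mu,1^d)$.

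Conversely, given $K$, put $\delta=P-P_{U'}$. It has degree less than $j$, and it is nonnegative by Proposition~\ref{p:ineq}. Apply Lemma~\ref{l:arith} to $f=r\binom{t+n}{n}-P$ and $g=f+\delta$. As $b$ is large, we get $\delta(t+b-2)\in\HH$. Hence $p_\kappa(t)+\delta(t+b)=p_{\kappa'}(t)$ for some $\kappa'$ with parts at most $j$. By \eqref{e:dec},
\[
 p=p_{(j^b,\kappa)}+\delta=p_{(j^b,\kappa')}.
\]
If $\delta\notin\{0,1\}$, then Lemma~\ref{l:arith}(a) shows that $\kappa'$ has at least two parts $1$. So $d\leq1$ forces $\delta\in\{0,1\}$, $\lambda=(j^b,\kappa,1^\delta)$, and $b=a$. Lemma~\ref{l:slice} with $i=0$ supplies the exact sequence.
\end{proof}

\section{A Parameter Space For Extensions}\label{s:ext}

This section parametrizes the exact sequences in Theorem~\ref{t:str} and decides when the parameter space is smooth. Throughout, $\mu$ has parts less than $j$, and either $\mu=(1)$ or $\mu$ has no part $1$. All lower bounds on $a$ are independent of $\mu$.

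We use the following facts about a $j$-plane $\Lambda$; see \cite[Theorem~3.2]{SS23} and \cite[Theorem~1.1]{Sta20}. The scheme $\Hilb^{p_\mu}(\Lambda)$ is smooth and irreducible, and its only Borel-fixed point is the lexicographic one. The supports of its members $Z$ are exactly the unions $\bigcup_iD_i$ of the following kind: $i$ runs over the distinct parts of $\mu$, the $i$-planes $\Lambda_i\subset\Lambda$ form a flag, and $D_i\subset\Lambda_i$ is a hypersurface whose degree is the multiplicity of $i$ in $\mu$. If $\mu$ has no part $1$, then the generators of the lexicographic ideal omit the last two variables. Semicontinuity then gives $H^1(I_{Z/\Lambda}(t))=0$ for all $Z$ and $t$.

Let $M$ be a Quot scheme of $E$, let $\Gr$ be the Grassmannian of $j$-planes, and set $X=M\times\Gr$. For $z=(K',\Lambda)\in X$, write
\[
 G=E/K',\qquad C=C_z=\mathcal Hom(\OO_\Lambda,G)\subseteq G.
\]
Let $X^\circ\subseteq X$ be the open set on which $G$ has no nonzero subsheaf of dimension less than $j$. Let $\Sigma\subseteq X^\circ$ be the locus where $C\neq0$. For $z\in\Sigma$, the sheaf $C$ is torsion-free on $\Lambda$.

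Let $H_\mu\to\Gr$ be the relative Hilbert scheme of subschemes $Z\subset\Lambda$ with polynomial $p_\mu$. Over $X\times_{\Gr}H_\mu$, the maps $\sigma\colon I_{Z/\Lambda}(-a)\to G$ are represented by $\operatorname{Spec}\Sym\mathcal N$ for a coherent sheaf $\mathcal N$ \cite[7.7.8]{EGA}. Let $\Phi_{a,\mu}\subseteq\PP(\mathcal N)$ be the open subscheme on which $\sigma$ is injective, and let $\Phi^\circ_{a,\mu}$ be its part over $X^\circ$. Over $X^\circ$, every nonzero $\sigma$ is injective. So $\Phi^\circ_{a,\mu}$ is proper over $X^\circ\times_{\Gr}H_\mu$, with projective spaces as fibres. We omit $\mu$ when it is empty.

\begin{lemma}\label{l:open}
For large $a$, consider the morphism from $\Phi_{a,\mu}$ to a Quot scheme $Q$ of $E$ that sends a point to the preimage $K\subseteq E$ of the image of $\sigma$. It is an open immersion if $\mu$ has no part $1$. If $\mu=(1)$ and $Z=\{x\}$, then the tangent spaces at corresponding points satisfy
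\[
 \dim TQ\leq\dim T\Phi_{a,(1)}+\dim K'\otimes\kk(x).
\]
\end{lemma}

\begin{proof}
We first show that every flat deformation $J$ of $I_{Z/\Lambda}$ over an Artinian ring is the ideal sheaf of a unique deformation of the pair $Z\subset\Lambda$. Away from $Z$, the sheaf $J$ is locally cyclic, so it is a line bundle on a deformation of $\Lambda\smallsetminus Z$. Sections of the normal bundle of $\Lambda$ extend uniquely across $Z$. By induction on the length of the ring, this deformation comes from a unique family of planes.

The ideal of that family kills $J$, because $J$ has no sections supported on $Z$. On the family of planes, $\det J$ is trivial, and the isomorphism $J\cong\det J$ away from $Z$ extends to a map $J\to\OO$. This map is unique up to a scalar. It is injective on the closed fibre, so it is injective with flat cokernel.

Hence $\Phi_{a,\mu}$ is \'etale over the scheme of flags $K'\subseteq K\subseteq E$. That scheme is a relative Quot scheme over $Q$. Its relative tangent space is $\Hom(K',K/K')$, and its relative obstructions lie in $\Ext^1(K',K/K')$ \cite[\S2.2]{HL10}.

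Choose $m$ such that every $K'$ in $M$ is $m$-regular, so that $K'$ has a presentation by sums of $\OO(-m)$ and $\OO(-m-1)$. Let $a>m+1$. Then the $\Hom$ group vanishes. Moreover, $K'$ is recovered as the subsheaf generated by $H^0(K(m))$, so the morphism is injective. If $\mu$ has no part $1$, then $H^1(I_{Z/\Lambda}(m-a))=0$, so the $\Ext^1$ group vanishes and the morphism is \'etale. If $Z=\{x\}$, then the vanishing for $\OO_\Lambda(-a)$ gives $\Ext^1(K',I_{x/\Lambda}(-a))\cong\Hom(K',\kk(x))$.
\end{proof}

A tangent vector $v\in T_zX$ gives first-order deformations $\Lambda_v$ and $G_v$. Applying $\mathcal Hom(\OO_{\Lambda_v},-)$ to $0\to G\to G_v\to G\to0$ gives an exact sequence
\[
 0\longrightarrow C\longrightarrow C_v\longrightarrow C\xrightarrow{\ \theta_v\ }\mathcal Ext^1(\OO_\Lambda,G),
\]
in which $\theta_v$ is linear in $v$. The sheaves $C$ and $\ker\theta_v$ form bounded families. For large $a$, their twists by $a$ are globally generated and have no higher cohomology. Then $\sigma\in H^0(C(a))$ lifts to $C_v(a)$ exactly when $\theta_v(\sigma)=0$. Hence
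\begin{equation}\label{e:tan}
 \dim T_{(z,\sigma)}\Phi_a=P_{C_z}(a)-1+\dim V_{z,\sigma},\qquad V_{z,\sigma}=\{v:\theta_v(\sigma)=0\}.
\end{equation}
Moreover, $\Phi^\circ_a$ has image $\Sigma$, so its connected components correspond to those of $\Sigma$.

\begin{proposition}\label{p:const}
For large $a$, the smoothness of $\Phi^\circ_a$ does not depend on $a$. If it is smooth, then $\theta_v$ is zero or injective for all $z\in\Sigma$ and $v\in T_zX$.
\end{proposition}

\begin{proof}
Suppose that $\Phi^\circ_a$ is smooth. Its fibre over $z\in\Sigma$ is a projective space, and $\dim V_{z,\sigma}$ is constant on it by \eqref{e:tan}. So $\sigma\mapsto V_{z,\sigma}$ is a morphism from this fibre to a Grassmannian of subspaces of $T_zX$. For large $a$, the source has larger dimension than the target, so the morphism is constant. Thus $\theta_v$ kills either every section of $C(a)$ or no nonzero section. Global generation gives the second assertion.

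That condition does not involve $a$, so we may assume that it holds. Then $V_{z,\sigma}$ equals $V_z:=\{v:\theta_v=0\}$. Divide a connected component of $\Sigma$ into finitely many constructible sets $\Sigma_f$ according to the Hilbert polynomial $f$ of $C_z$. Its preimage has dimension $\max_f(\dim\Sigma_f+f(a)-1)$.

A connected scheme of finite type is smooth exactly when all of its tangent spaces have the dimension of the scheme. So the preimage is smooth if and only if
\[
 P_{C_z}(a)+\dim V_z=\max_f\bigl(\dim\Sigma_f+f(a)\bigr)
\]
for all $z$ in the component. Only finitely many polynomials in $a$ are being compared, so the outcome is the same for all large $a$.
\end{proof}

For $z\in\Sigma$, call the closure of an associated point of $C^{\vee\vee}/C$ a \emph{defect}, where duals are taken on $\Lambda$. These associated points are the points of codimension at least $2$ in $\Lambda$ at which $C$ has depth $1$. Let $\beta$ be the least among $(j)$ and the partitions $(i^e)$ such that some defect lies on a hypersurface of degree $e$ in an $i$-plane of its $\Lambda$. By the description of $\Hilb^{p_\mu}(\Lambda)$ above, \emph{$\mu<\beta$ holds exactly when, for all $z\in\Sigma$, no member of $\Hilb^{p_\mu}(\Lambda)$ contains a defect of $z$}.

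The next two sections of the argument share an observation.
\begin{itemize}
\item[$(\dagger)$] Let $Y$ be a closed subscheme of a smooth scheme $Q$. If every connected component of $Y$ contains a nonempty open subset of $Q$, then $Y$ is a union of connected components of $Q$.
\end{itemize}

\begin{proposition}\label{p:mu}
For large $a$, the scheme $\Phi^\circ_{a,\mu}$ is smooth if and only if $\Phi^\circ_a$ is smooth and $\mu<\beta$. In this case, $\Phi^\circ_{a,\mu}\cong\Phi^\circ_a\times_{\Gr}H_\mu$.
\end{proposition}

\begin{proof}
Restricting $\sigma$ defines a morphism $\iota\colon\Phi^\circ_a\times_{\Gr}H_\mu\to\Phi^\circ_{a,\mu}$ of proper schemes over $X^\circ\times_{\Gr}H_\mu$. It is a linear embedding on each fibre, and hence a closed immersion.

Assume that $\Phi^\circ_a$ is smooth and $\mu<\beta$. Then $C$ has depth at least $2$ along $Z$. Every map $I_{Z/\Lambda}(-a)\to G$ lands in $C$, so it extends to $\OO_\Lambda(-a)$. Thus $\iota$ is surjective. A tangent vector to $\Phi^\circ_{a,\mu}$ over $v\in T_zX$ lifts $\sigma$ to a section of $C_v(a)$ away from $Z$. So $\theta_v$ is not injective, and $\theta_v=0$ by Proposition~\ref{p:const}. Then $C_v$ is an extension of $C$ by $C$, and the lifted section extends across $Z$. Hence $\iota$ is bijective on tangent spaces. As its source is smooth, it is an isomorphism.

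Conversely, assume that $\Phi^\circ_{a,\mu}$ is smooth, and fix $z\in\Sigma$. A point of dimension $e\leq j-2$ at which $G$ has depth at most $1$ lies in the support of $\mathcal Ext^{n-e-1}(G,\OO)$. This support has dimension at most $e$, because $G$ has no associated point of dimension less than $j$. So there are finitely many such points, and a general translate of $Z$ in $\Lambda$ contains none of them.

For such a $Z$, the sections of every infinitesimal flat deformation of $G$ extend uniquely across $Z$. So $\iota$ is \'etale at the points over $(z,Z)$. Since the fibres of $H_\mu\to\Gr$ are connected, $(\dagger)$ shows that the image of $\iota$ is a union of connected components. Hence $\Phi^\circ_a$ is smooth. The image also meets every nonempty fibre over $X^\circ\times_{\Gr}H_\mu$, so $\iota$ is surjective.

Finally, suppose that some $Z$ contains a defect. The defects form a bounded family. For large $a$, there is therefore a section of $C^{\vee\vee}(a)$ whose image in $(C^{\vee\vee}/C)(a)$ is nonzero and killed by the ideal of the defect. It defines a map $I_{Z/\Lambda}(-a)\to C$ that does not extend to $\OO_\Lambda(-a)$. This contradicts the surjectivity of $\iota$.
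\end{proof}

\section{Parts Equal To One}\label{s:one}

This section shows that a part $1$ produces a singularity unless the partition is $(j^a,1)$, and then analyzes that case. The first lemma extends \cite[Example~6.2]{SSS26}.

\begin{lemma}\label{l:two}
If $\Quot^{q-2}(E)$ is nonempty of kernel rank $k\geq2$, then $\Quot^q(E)$ is singular.
\end{lemma}

\begin{proof}
Take $K$ in $\Quot^{q-2}(E)$ and a nonempty open set on which $K$ and $E/K$ are free. For points $x,y$ in this set, let $K_2\subset K$ be the subsheaf of colength $2$ given there by $\mm_x\oplus\mm_y\oplus\OO^{k-2}$. Then $E/K_2\cong E/K\oplus K/K_2$. Since $n\geq2$, we also have $\Hom(K_2,E/K)=\Hom(K,E/K)$. The tangent space at $K_2$ is therefore
\[
 \Hom(K,E/K)\oplus\Hom(K_2,K/K_2).
\]
The second summand has dimension $2(n+k-1)$ if $x\neq y$, and $2(2n+k-2)$ if $x=y$. So the tangent dimension varies in a connected family.
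\end{proof}

Now suppose that $Q_0=\Quot^{q-1}(E)$ is nonempty and $\Quot^{q-2}(E)$ is empty. Put $Q_1=\Quot^q(E)$, and let $\KK$ be the universal kernel on $Q_0\times\PP^n$. The scheme $Y=\PP(\KK)$ parametrizes pairs $K_1\subset K$ with $K/K_1\cong\kk(x)$. Set
\[
 D=\dim Q_0+n+k-1,
\]
where $\dim Q_0$ always denotes the dimension at the point $K$ under discussion.

\begin{lemma}\label{l:Y}
The morphism $Y\to Q_1$ is a closed immersion. It is \'etale wherever $E/K$ is zero or has depth at least $2$ at $x$. If $Q_1$ is smooth, then $Q_0$ is smooth, and $Y$ is a union of connected components of $Q_1$ having dimension $D$.
\end{lemma}

\begin{proof}
Over $Q_1$, the scheme $Y$ is the relative Quot scheme of length-one subsheaves of $E/K_1$. As $\Quot^{q-2}(E)$ is empty, $E/K$ has no nonzero subsheaf of finite length. So the length-one subsheaf is unique and $\Hom(\kk(x),E/K)=0$. The morphism is thus proper, injective, and unramified. Its obstructions lie in $\Ext^1(\kk(x),E/K)$, which gives the second assertion.

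The fibres of $Y\to Q_0$ are connected, and the second assertion applies for general $x$. So $(\dagger)$ applies when $Q_1$ is smooth. Over the locus where $\KK$ is locally free, $Y\to Q_0$ is smooth and surjective of relative dimension $n+k-1$. This proves the rest.
\end{proof}

Return to the class fixed in Section~\ref{s:non}. From now on, $\Phi$, $\Sigma$, and $\beta$ are formed from the Quot scheme $M$ with kernel polynomial $P$. The maximality of $P$ gives $\Phi_{a,\mu}=\Phi^\circ_{a,\mu}$. Let $\mu$ have no part $1$, and let $Q_0$ and $Q_1$ correspond to $(j^a,\mu)$ and $(j^a,\mu,1)$. For large $a$, Theorem~\ref{t:str} shows that Lemma~\ref{l:Y} applies. Together with Lemma~\ref{l:open}, it also gives
\begin{equation}\label{e:Q0}
 Q_0\cong\Phi_{a,\mu}.
\end{equation}

\begin{proposition}\label{p:sing}
If $a$ is large and $\mu\neq()$, then $Q_1$ is singular.
\end{proposition}

\begin{proof}
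Suppose that $Q_1$ is smooth. Then $Y$ is smooth of dimension $D$, and $Q_0\cong\Phi_a\times_{\Gr}H_\mu$ is smooth. Choose $z\in\Sigma$, a subscheme $Z$, and a closed point $x\in Z$. Choose $\sigma=\ell\sigma_0\neq0$, where $\sigma_0\in H^0(C(a-1))$ and $\ell$ is a linear form vanishing at $x$.

Work in the local ring $(\OO,\mm)$ of $Q_0\times\PP^n$ at the resulting point. Let $\KK'$ be the universal subsheaf from $M$, and let $\mathfrak a\subseteq\mathfrak b\subseteq\mm$ be the ideals of the universal $\Lambda$ and $Z$. Lift the universal section to $\tilde\sigma\in E\otimes\OO$, in such a way that it restricts on $\PP^n$ to $\ell$ times a lift of $\sigma_0$. Then
\[
 \KK=\KK'+\mathfrak b\tilde\sigma,\qquad(\KK':\tilde\sigma)=\mathfrak a,\qquad\mathfrak a\tilde\sigma\subseteq\mm\KK'.
\]
Since the universal plane is smooth, $\mathfrak a/\mm\mathfrak a$ embeds in $\mm/\mm^2$. So the map $f\mapsto f\tilde\sigma$ from $\mathfrak a$ to $\mm\KK'/\mm^2\KK'$ extends to an $\OO$-linear map $\varphi$ on $\mm$. The rule $s+f\tilde\sigma\mapsto s+\varphi(f)$ retracts $\KK$ onto $\KK'$ modulo $\mm^2$. Therefore
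\[
 \KK\otimes\OO/\mm^2\cong(\KK'\oplus\mathfrak b/\mathfrak a)\otimes\OO/\mm^2.
\]

The tangent spaces to $\PP(\KK)$ over the closed point depend only on this module. As $\KK'$ has rank at least $k-1\geq1$, there is a point of $\PP(\KK')$ over the closed point with tangent dimension at least $D-1$. Passing to $\PP(\KK'\oplus\mathfrak b/\mathfrak a)$ adds the minimal number of generators of $\mathfrak b/\mathfrak a$. That number is at least $2$, because $Z$ has codimension at least $2$ in $\Lambda$. So $Y$ has a tangent space of dimension greater than $D$, a contradiction.
\end{proof}

It remains to treat $\mu=()$. Write $\Psi_a$ and $\Psi^\circ_a$ for the analogues of $\Phi_a$ and $\Phi^\circ_a$ with kernel polynomial $P-1$. By Theorem~\ref{t:str} and Lemma~\ref{l:open}, the scheme $Q_1$ is the union of the open subscheme $\Psi_a$ and the image of $\Phi_{a,(1)}$.

We claim that $\Psi_a\cap Y=\Psi_a\smallsetminus\Psi^\circ_a$. Consider a point $K_1'\subset K_1$ of $\Psi_a$. If it lies outside $\Psi^\circ_a$, then the maximality of $P$ shows that the largest subsheaf of $E/K_1'$ of dimension less than $j$ is some $K'/K_1'\cong\kk(x)$. In this case, $K_1$ has colength one in $K_1+K'$. If the point lies in $\Psi^\circ_a$, then it is not in $Y$, because $\Ext^1(\kk(x),\OO_\Lambda)=0$.

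\begin{proposition}\label{p:one}
Let $\mu=()$. For large $a$, the scheme $Q_1$ is smooth if and only if
\begin{enumerate}
\item[(i)] $\Phi_a$ is smooth and $\beta\neq(1)$;
\item[(ii)] $\dim K'\otimes\kk(x)=k+n-j-1$ for all $(K',\Lambda)\in\Sigma$ and $x\in\Lambda$;
\item[(iii)] $\Psi^\circ_a$ is smooth; and
\item[(iv)] the tangent spaces to $\Psi_a$ along $\Psi_a\cap Y$ have dimension at most $D$.
\end{enumerate}
For large $a$, the smoothness of $Q_1$ does not depend on $a$, and neither does its number of components when it is smooth.
\end{proposition}

\begin{proof}
Suppose that $Q_1$ is smooth. Lemma~\ref{l:Y} gives (iii), (iv), and the smoothness of $\Phi_a$. A point of $\Phi_{a,(1)}$ maps into $Y$ exactly when $\sigma$ extends to $\OO_\Lambda(-a)$, because this is the only pure sheaf containing $I_{x/\Lambda}(-a)$ with colength one. If a closed point $x$ were a defect, then the connected fibre of $\Phi_{a,(1)}$ over $(z,x)$ would contain maps that extend and maps that do not. This is impossible, since $Y$ is open and closed. So (i) holds.

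Now assume only (i). By Proposition~\ref{p:mu}, the scheme $\Phi_{a,(1)}$ is smooth of dimension $\dim Q_0+j$, and it maps into $Y$. We claim that, at the image of a point with $Z=\{x\}$,
\begin{equation}\label{e:typeI}
 \dim TQ_1=\dim Q_0+j+\dim K'\otimes\kk(x).
\end{equation}
Lemma~\ref{l:open} gives the upper bound. For the lower bound, note that $\KK$ is locally the quotient of $\KK'\oplus\OO$ by $n-j$ relations. So $Y$ is cut out by $n-j$ equations in $\PP(\KK'\oplus\OO)$. Our point is the functional that kills $K'$, and there the ambient tangent space has dimension $\dim Q_0+n+\dim K'\otimes\kk(x)$. This proves \eqref{e:typeI}, and shows that (ii) is necessary.

Conversely, (i), (ii), and (iv) bound the tangent dimension of $Q_1$ by $D$ all along $Y$. Each connected component of $Y$ contains an irreducible component of dimension $D$. This irreducible component consists of smooth points of $Q_1$, so it is a connected component of $Q_1$. Hence $Q_1$ is smooth along $Y$, and (iii) covers the complement. In this case, $Q_1=Y\sqcup\Psi^\circ_a$, and the number of components is independent of $a$.

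By Proposition~\ref{p:const}, conditions (i)--(iii) are independent of large $a$. Assume that they hold. Consider a point $(z_1,\sigma)$ of $\Psi_a\cap Y$ with $z_1=(K_1',\Lambda)$, and let $z=(K',\Lambda)$ be as above. By \eqref{e:tan}, its tangent dimension exceeds $D$ by
\[
 P_{C_{z_1}}(a)-P_{C_z}(a)+\dim V_{z_1,\sigma}-\dim V_z-(n+k-1).
\]
The first difference is constant in $a$, because the two sheaves agree away from one point. Multiplying $\sigma$ by a general linear form gives a point of $\Psi_{a+1}$ and can only enlarge $V_{z_1,\sigma}$. So if (iv) fails for $a$, then it fails for $a+1$. Its validity is therefore eventually constant.
\end{proof}

\section{Assembling The Classification}

This section combines the preceding results by induction on the level.

\begin{proof}[Proof of Theorem~\ref{t:main}]
There is one class of level $n$ for each kernel rank. It suffices to show that, for every class of level $j$ and rank $k\geq2$, the quotient polynomials form a finite disjoint union of sectors with the stated property.

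Suppose that $j=1$, and let $q_0$ be the least quotient polynomial. Passing to subsheaves of finite colength shows that the quotient polynomials are exactly the $q_0+d$ with $d\geq0$. They form a sector of level $1$. By Lemma~\ref{l:two}, the assertion holds with $\beta=(1)$.

Suppose that $j\geq2$. Choose $m$ so large that the results of Sections~\ref{s:non}--\ref{s:one} hold for all $a\geq m$, and set
\[
 q_0=P_E-P-\binom{t-m+j}{j}.
\]
By Theorem~\ref{t:str} and \eqref{e:shift}, the subsheaves of height at least $m$ give exactly the sector $\{q_0(t)+p_\lambda(t-m)\}$ of level $j$. For $d=0$, the assertion follows from \eqref{e:Q0} and Propositions~\ref{p:const} and~\ref{p:mu}; the components correspond to the connected components of $\Sigma$. For $d=1$, it follows from Propositions~\ref{p:sing} and~\ref{p:one}. For $d\geq2$, it follows from Lemma~\ref{l:two}.

The class has a largest polynomial, so its heights are bounded below. The members of height less than $m$ therefore form finitely many classes of level $j-1$, and the induction hypothesis applies to them.
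\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:large}]
For $j=n$, we have $\Lambda=\PP^n$ and $C=G$, and $P$ is the polynomial in the statement. The height differs from the first Chern class of the quotient by a constant. So Theorem~\ref{t:str} gives the criterion for nonemptiness.

For large $a$, the scheme $\Phi_a$ is a projective bundle over $M_0$. Hence Proposition~\ref{p:mu} gives (1). By Lemma~\ref{l:two} and Proposition~\ref{p:sing}, only $\lambda=(n^a,1)$ remains.

The scheme $\Psi_a$ is open in a projective bundle over $M_1$ and surjects onto $M_1$. So it is smooth exactly when $M_1$ is. Condition (ii) of Proposition~\ref{p:one} says that every $K'$ in $M_0$ is locally free. Given this, $G$ has projective dimension at most one, so a closed point is a defect exactly when $n=2$ and $G$ is not free there. Thus the conditions in (2) are necessary. If they hold, then $Y$ is a projective bundle of dimension $D$ over $Q_0\times\PP^n$. Equation \eqref{e:typeI} then shows that $Q_1$ is also smooth outside $\Psi_a$.
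\end{proof}

\section{Two Contrasting Examples}\label{s:exa}

This final section treats the tangent bundle, where all of the data can be computed, and then constructs bundles whose test schemes are arbitrarily complicated.

\subsection*{The tangent bundle}
We use the following results from \cite[Proposition~2.8, Corollary~2.14, Theorem~5.6, and Lemma~7.1]{SSS26}. The torsion quotients of $\OO^k$ have exactly the Hilbert polynomials $p_\lambda$ with parts at most $n$. Suppose that $\lambda$ has no part $1$. Then the only Borel-fixed kernel is the sum of $\OO^{k-1}$ and an ideal sheaf. If also $\lambda\neq()$, the compositions $\OO^k\to\OO\to\OO_Z$ identify $\Quot^{p_\lambda}(\OO^k)$ with $\PP^{k-1}\times\Hilb^{p_\lambda}(\PP^n)$. Finally, for $n\geq3$ and $\lambda=(n^a,1)$, every Borel-fixed kernel has colength one in $\OO^{k-1}\oplus\OO(-a)$.

\begin{proof}[Proof of Theorem~\ref{t:tan}]
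The Euler sequence presents $E$ as the cokernel of $\OO(-1)\to\OO^{n+1}$. Let $K\subseteq E$ have rank $k\geq1$.

\emph{Case (a): $E/K$ has dimension at most $n-2$.} As a quotient of $\OO^{n+1}$, it has Hilbert polynomial $p_\lambda$ with parts at most $n-1$. For $\lambda=()$ and $\lambda=(1)$, the Quot scheme is a point and $\PP(E)$ respectively.

Let $\lambda\neq()$ have no part $1$. A family of quotients $\OO^{n+1}\to\OO\to\OO_Z$ kills the Euler section exactly when $Z$ lies in the corresponding hyperplane. So $\Quot^{p_\lambda}(E)$ is a fibre bundle over the dual projective space with fibre $\Hilb^{p_\lambda}(\PP^{n-1})$. It is nonempty, smooth, and irreducible.

Appending parts $1$ preserves nonemptiness. The universal kernel is locally $\OO^{n-1}\oplus I_Z$, so Lemma~\ref{l:Y} and the last paragraph of the proof of Proposition~\ref{p:sing} show that $(\lambda,1)$ gives a singular scheme. Lemma~\ref{l:two} handles two or more parts $1$.

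\emph{Case (b): the support of $E/K$ contains a hypersurface.} On a general line $L$, we have $E|_L\cong\OO(1)\oplus\OO^{n-1}$, where $\OO(1)$ is the tangent direction of $L$. The line meets the hypersurface at a point $x$ in a general direction, and $K\otimes\kk(x)\to E\otimes\kk(x)$ is not surjective. So $K|_L$ does not contain this $\OO(1)$. Hence $K|_L\cong\bigoplus\OO(b_l)$ with all $b_l\leq0$.

Embed $K$ in a split bundle, and take its flat limit under the one-parameter group that scales the equations of $L$. The limit is torsion-free, and it agrees with the pullback of $K|_L$ away from the centre of the projection onto $L$. It therefore embeds in $\bigoplus\OO(b_l)\subseteq\OO^k$, and specializes further to a Borel-fixed subsheaf of $\OO^k$. In particular, $P_K=k\binom{t+n}{n}-p_\lambda$.

Conversely, any $k\leq n$ independent sections embed $\OO^k$ in $E$, so every such $\lambda$ occurs. The quotient $G_k=E/\OO^k$ is the cokernel of a map $\OO(-1)\to\OO^{n+1-k}$ given by independent linear forms. Hence $H^1(G_k(a))=0$ for $a\geq0$.

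If $\lambda=()$, then $K$ specializes to the rigid bundle $\OO^k$, so $K\cong\OO^k$. The Quot scheme is then irreducible, and it is smooth because $\Ext^1(\OO^k,G_k)=0$. From now on, let $k\geq2$.

Let $\lambda=(n^a,\mu)\neq()$ have no part $1$. An extension of $I_Z(-a)$ by $\OO^{k-1}$, where $Z$ has polynomial $p_\mu$, has $H^1=0$. Its sections therefore deform, and every nearby sheaf is again such an extension. So $K$ is one. Since $I_Z(-a)$ has neither $H^0$ nor $H^1$, the proof of Lemma~\ref{l:open} identifies the Quot scheme with $\Phi_{a,\mu}$, formed with $K'\cong\OO^{k-1}$.

Here $\Phi_a$ is a projective bundle over a smooth irreducible base for every $a\geq0$, and every $\theta_v$ is zero. If $k<n$, then $G_{k-1}$ is reflexive and there are no defects. If $k=n$, then $G_{k-1}\cong I_\Pi(1)$ for an $(n-2)$-plane $\Pi$, so $\beta=(n-1)$. For $Z\supseteq\Pi$, a form of degree $a+1$ that does not vanish on $\Pi$ gives a map $I_Z(-a)\to I_\Pi(1)$ that does not extend. The proof of Proposition~\ref{p:mu} is thus valid for all $a\geq0$, and gives the stated criterion.

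Let $\lambda=(n^a,\mu,1)$. If $\mu\neq()$, then the proof of Proposition~\ref{p:sing} applies with any $\sigma$, because $\mathfrak a=0$. If $\mu=()$ and $n=2$, then $\Pi$ is a point, and the first paragraph of the proof of Proposition~\ref{p:one} applies. In both cases, $Q_1$ is singular.

If $\mu=()$ and $n\geq3$, put $F=\OO^{k-1}\oplus\OO(-a)$. Every colength-one subsheaf $F_1\subset F$ satisfies $\Ext^1(F_1,F)=0$, so its inclusion into $F$ extends to deformations of $F_1$. Hence $K$ has colength one in $F$, and the map $K\to E$ extends to $F$. So $Y\to Q_1$ is surjective. Every kernel in $Q_0$ is isomorphic to $F$, so every quotient in $Q_0$ has depth at least $n-1\geq2$ at the closed points of its support. By Lemma~\ref{l:Y}, the scheme $Q_1\cong Y$ is a projective bundle over $Q_0\times\PP^n$. Lemma~\ref{l:two} handles the remaining partitions.
\end{proof}

\subsection*{Arbitrary test schemes}
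The last result adapts Reineke's realization of projective varieties as quiver Grassmannians \cite{Rei13}.

\begin{proposition}\label{p:univ}
For every nonempty projective scheme $W$, there is a vector bundle $E$ on $\PP^2$ such that $W$ is a union of connected components of the scheme $M_0$ of Theorem~\ref{t:large} with $k=5$.
\end{proposition}

\begin{proof}
The scheme $W$ is a linear section of a Veronese variety, and the latter is cut out by the $2\times2$ minors of a nowhere-vanishing matrix of linear forms. So there are linear maps $\phi_1,\dots,\phi_N\colon V_1\to V_2$, with $\dim V_2\geq2$, such that $W$ is the scheme of pairs of one-dimensional subspaces $U_i\subseteq V_i$ satisfying $\phi_l(U_1)\subseteq U_2$ for all $l$.

Choose nonisomorphic stable bundles $E_1,E_2$ of rank $2$ on $\PP^2$ with $c_1=0$ and the same large $c_2$. By Riemann--Roch, there are independent classes $\eta_1,\dots,\eta_N\in\Ext^1(E_1,E_2)$. The class $\sum\eta_l\otimes\phi_l$ defines a Gieseker-semistable extension
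\[
 0\longrightarrow E_2\otimes V_2\longrightarrow E\longrightarrow E_1\otimes V_1\longrightarrow0.
\]
Semistable sheaves with this reduced Hilbert polynomial form an abelian category in which $E_1$ and $E_2$ are nonisomorphic simple objects. So the subobjects of $E$ correspond bijectively to pairs of subspaces $U_i\subseteq V_i$ with $\phi_l(U_1)\subseteq U_2$ for all $l$. The points of $M_0$ are the subobjects of rank $4$.

The same correspondence applies to $E\otimes A$ for a local Artinian $\kk$-algebra $A$. It matches $A$-linear subobjects with pairs of $A$-submodules, and a length count matches flat quotients with pairs of free quotients. Hence $M_0$ is the disjoint union of the schemes of pairs with $\dim U_1+\dim U_2=2$. One of these schemes is $W$.
\end{proof}

\begin{thebibliography}{Ram26}

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, seconde partie}, Publ. Math. IH\'ES \textbf{17} (1963).

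\bibitem[Eis95]{Eis95} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.

\bibitem[Gre98]{Gre98} M.~Green, \emph{Generic initial ideals}, in Six lectures on commutative algebra, Progr. Math. 166, Birkh\"auser, 1998.

\bibitem[Har80]{Har80} R.~Hartshorne, \emph{Stable reflexive sheaves}, Math. Ann. \textbf{254} (1980).

\bibitem[HL10]{HL10} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem[Mac27]{Mac27} F.~S.~Macaulay, \emph{Some properties of enumeration in the theory of modular systems}, Proc. London Math. Soc. \textbf{26} (1927).

\bibitem[Par96]{Par96} K.~Pardue, \emph{Deformation classes of graded modules and maximal Betti numbers}, Illinois J. Math. \textbf{40} (1996).

\bibitem[Ram26]{Ram26} R.~Ramkumar, \emph{Quot schemes on projective space}, arXiv:2611.34844.

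\bibitem[Rei13]{Rei13} M.~Reineke, \emph{Every projective variety is a quiver Grassmannian}, Algebr. Represent. Theory \textbf{16} (2013).

\bibitem[SS23]{SS23} R.~Skjelnes and G.~G.~Smith, \emph{Smooth Hilbert schemes: their classification and geometry}, J. Reine Angew. Math. \textbf{794} (2023).

\bibitem[SSS26]{SSS26} R.~Skjelnes, G.~G.~Smith, and M.~Stillman, \emph{Classifying smooth Quot schemes}, arXiv:2608.14424.

\bibitem[Sta20]{Sta20} A.~P.~Staal, \emph{The ubiquity of smooth Hilbert schemes}, Math. Z. \textbf{296} (2020).

\end{thebibliography}

\end{document}
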